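# Unconditional Densities for Chebyshev's Bias against Splitting and Principal Primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the race between the splitting primes and any other Frobenius classes in a Galois extension of number fields. Primes are counted with a Gaussian cutoff or, for abelian fields, with Chebyshev's cutoff $e^{-p/x}$. We prove that the race has a logarithmic density, with no hypothesis on the zeros of $L$-functions. If the supremum of the real parts of the zeros is not attained, the density is exactly $1/2$. For Chebyshev's own sum, the density is $1$ if the Riemann Hypothesis holds for $L(s,\chi_4)$, and lies within $2\cdot10^{-6}$ of $1/2$ otherwise.

**Mathematics Subject Classification** 11N13, 11M26, 11R42, 11R44

## 1. Introduction

Chebyshev expressed the predominance of the primes $4k+3$ by asserting that
$$\sum_{p>2}(-1)^{(p+1)/2}e^{-p/x}\longrightarrow+\infty\qquad(x\to\infty).\tag{1.1}$$
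Hardy and Littlewood [HL] derived (1.1) from the Riemann Hypothesis (RH) for $L(s,\chi_4)$, and Landau [La] proved the converse. Landau's theorem and its successors, such as [Su], require an inequality valid for *all* large $x$.

Today a bias usually means an inequality valid for *most* $x$. It is measured by the logarithmic density of a set $A$,
$$\lim_{X\to\infty}\frac1{\log X}\int_{A\cap[1,X]}\frac{dx}x .$$
Rubinstein and Sarnak [RS] proved that prime races have such densities, assuming RH and the linear independence of the zeros. Aoki and Koyama [AK] weighted each prime by $p^{-1/2}$. They showed that the Deep Riemann Hypothesis (DRH) is equivalent to biases of the form $C\log\log x+c+o(1)$. Sheth [Sh] and Hayani [Ha] obtained this formula from RH outside a set of finite logarithmic measure.

This leaves two questions. Does a density exist when RH is not assumed? Does a bias for most $x$ imply RH?

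Let $\Theta$ be the supremum of the real parts of the zeros. Fiorilli [Fi] and Devin [De] obtained limiting distributions unconditionally, after normalizing by $x^\Theta$. If $\Theta$ is not attained, the distribution is a point mass at $0$ and says nothing about signs. For the sharp cutoff $p\le x$ the obstacle is real. Ford, Konyagin and Lamzouri [FKL] gave hypothetical zeros, with $\Theta$ not attained, that make either contestant lead with density $1$.

We show that this obstacle disappears for Chebyshev's own cutoff.

**Theorem 1.1.** *Let $\alpha=0$ or $\alpha=1/2$. The set of $x$ such that*
$$\sum_{p\equiv3\ (4)}p^{-\alpha}e^{-p/x}>\sum_{p\equiv1\ (4)}p^{-\alpha}e^{-p/x}$$
*has a logarithmic density $\delta$. If RH holds for $L(s,\chi_4)$, then $\delta=1$. If it fails, then $|\delta-\frac12|<2\cdot10^{-6}$.*

Thus RH for $L(s,\chi_4)$ is equivalent to the primes $4k+3$ leading this race at least $50.001\%$ of the time.

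Now let $L/K$ be a Galois extension of number fields with group $G$. Let $D\subset G\setminus\{1\}$ be a nonempty union of conjugacy classes.

**Definition 1.1.** An *admissible cutoff* is one of the Gaussian cutoffs
$$W(y)=\frac1{\sqrt{4\pi\lambda}}\int_{\log y}^\infty e^{-v^2/4\lambda}\,dv\qquad(\lambda>0),$$
or, if $L/\mathbb Q$ is abelian, $W(y)=e^{-y}$.

The Gaussian cutoffs tend to the sharp one as $\lambda\to0$. For $0\le\alpha\le1/2$ put
$$\pi^W_\alpha(x;D)=\sum_{\mathrm{Frob}_{\mathfrak p}\in D}\frac{W(N\mathfrak p/x)}{N\mathfrak p^{\alpha}},\qquad 
\Delta(x)=\frac{|G|}{|D|}\pi^W_\alpha(x;D)-|G|\,\pi^W_\alpha(x;\{1\}),$$
where $\mathfrak p$ runs over the unramified primes of $K$.

**Theorem 1.2 (a part of Theorem 2.1).** *For every admissible cutoff, the set $\{x:\Delta(x)>0\}$ has a logarithmic density.*

The main work is the case where $\Theta$ is not attained. There we show that, for almost all $x$, the race is a rapid oscillation with a slowly varying amplitude. We borrow the maximal term and central index from Wiman–Valiron theory [Hy], and exclude cancellation by the inequalities of Turán [Tu] and Nazarov [Na]. Gaussian weights and power sums were brought to prime races by Knapowski and Turán [KT]. When $\Theta$ is attained we use almost periodicity, as in [RS, Fi, De].

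Here are three examples, all with $\alpha=1/2$. In each, the density exists unconditionally. For the equivalences we assume that the $L$-functions concerned have no real zero in $(1/2,1)$.

**Example 1.1 (splitting primes).** In a quadratic extension with character $\chi$, the inert primes lead with density $1$ if and only if $L_K(s,\chi)$ satisfies RH.

**Example 1.2 (progressions).** A quadratic non-residue $b$ modulo $q$ leads the class $1$ with density $1$ if and only if RH holds for every $L(s,\chi)$ with $\chi(b)\ne1$.

**Example 1.3 (principal primes).** If $K$ has even class number, the nonprincipal primes lead the normalized race with density $1$ if and only if RH holds for all nontrivial class group $L$-functions.

## 2. Races of primes in number fields

Let $L^\sigma$ be the fixed field of $\sigma$, and put
$$Z_D(s)=\prod_{\sigma\in D}\frac{\zeta_L(s)}{\zeta_{L^\sigma}(s)}=\prod_{\sigma\in D}\prod_{\psi\ne1}L(s,\psi).$$
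Here $\psi$ runs over the characters of $\langle\sigma\rangle$, so each $L(s,\psi)$ is an entire Hecke $L$-function. Write $\rho=\beta+i\gamma$ for the distinct zeros of $Z_D$ with $0<\beta<1$, and put $\Theta=\sup\beta\ge1/2$. Define
$$t=|G|\,\mathbf 1_{\{1\}}-\frac{|G|}{|D|}\mathbf 1_D,\qquad \tau=\frac1{|G|}\sum_{g\in G}t(g^2),$$
$$c_\rho=\frac1{|D|}\sum_{\sigma\in D}\sum_{\psi\neq1}(1-\bar\psi(\sigma))\operatorname{ord}_{s=\rho}L(s,\psi).$$
The same formula defines $c_{1/2}\ge0$, whether or not $1/2$ is a zero.

**Theorem 2.1.** *Let $W$ be admissible and $0\le\alpha\le1/2$. The set $\{\Delta>0\}$ has a logarithmic density $\delta$. For every $\varepsilon>0$,*
$$x^{\Theta-\alpha-\varepsilon}\le|\Delta(x)|\le x^{\Theta-\alpha+\varepsilon}\tag{2.1}$$
*on a set of logarithmic density $1$. Moreover:*

*(a) If $\Theta=\alpha=1/2$, then $\Delta(x)=(\tau/2+c_{1/2})\log\log x+c+o(1)$ for a constant $c$.*

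*(b) If $\Theta$ is not attained, then $\delta=1/2$.*

*(c) If $\Theta>1/2$ is attained and $Z_D(\Theta)\ne0$, then $0<\delta<1$ and*
$$\Big|\delta-\frac12\Big|\ll\frac{\log\log\big(|d_L|(\gamma_0+10)\big)}{\gamma_0}.$$
*Here $\gamma_0$ is the least positive ordinate on $\Re s=\Theta$, and $d_L$ is the discriminant. The implied constant depends only on $W$ and $[L:\mathbb Q]$.*

**Corollary 2.1.** *Let $\alpha=1/2$ and $\tau>0$, and suppose that $Z_D$ has no zero in $(1/2,1)$. The following are equivalent:*

*(i) $Z_D$ satisfies RH.*

*(ii) $\Delta(x)=C\log\log x+c+o(1)$ with $C>0$.*

*(iii) $\Delta(x)>0$ on a set of logarithmic density $1$.*

*(iv) $|\Delta(x)|\le\log x$ on a set of positive upper logarithmic density.*

*Proof.* By (a), (i) implies (ii), which implies (iii) and (iv). If (i) fails, then (b) and (c) exclude (iii), and (2.1) excludes (iv). ∎

From now on $u=\log x$, "density" means natural density in $u$, and $S(u)=e^{\alpha u}\Delta(e^u)$.

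### 2.1 The explicit formula

Orthogonality on $\langle\sigma\rangle$ gives
$$t=\frac1{|D|}\sum_{\sigma,\psi}(1-\bar\psi(\sigma))\operatorname{Ind}_{\langle\sigma\rangle}^G\psi.$$
Hence, for $\Re s>1$,
$$\ell(s):=\frac1{|D|}\sum_{\sigma,\psi}(1-\bar\psi(\sigma))\log L(s,\psi)=\sum_{\mathfrak p}\sum_{m\ge1}\frac{t(\mathrm{Frob}_{\mathfrak p}^m)}{mN\mathfrak p^{ms}},$$
with the usual average over inertia at ramified primes. Since $\psi(\sigma)\ne1$, there is $c_0>0$ depending only on $|G|$ such that
$$\Re c_\rho\ge c_0,\qquad c_{\bar\rho}=\overline{c_\rho}.\tag{2.2}$$
For $1/4\le\Re s\le4$ and $T=\Im s$, the standard estimates [IK, Proposition 5.7] give
$$\sum_{|\gamma-T|\le1}|c_\rho|\ll\log(|T|+2),\qquad \ell'(s)=\sum_{|\gamma-T|\le1}\frac{c_\rho}{s-\rho}+O(\log(|T|+2)).\tag{2.3}$$

The Mellin transform $\widehat W(s)$ is $\Gamma(s)$ or $e^{\lambda s^2}/s$. Put $(a,\kappa)=(1,\pi/2)$ or $(2,\lambda)$ respectively, and let $w(s)=\widehat W(s-\alpha)$. Then $w$ has no zeros, and
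$$\begin{aligned}|w(s)|&=e^{-\kappa|T|^a}(|T|+1)^{O(1)}&&(|\Re s|\le2,\ |T|\ge1),\\ w'(s)/w(s)&\ll|s|&&(T\ge\max(1,|\Re s|)).\end{aligned}\tag{2.4}$$
For each $\theta>1/2$ there is $b\in(0,1/2]$ such that
$$\sum_{\beta>\theta,\ |\gamma|\le T}|c_\rho|\ll T^{a-b}\qquad(T\ge2).\tag{2.5}$$
For $a=2$ this follows from (2.3). For $a=1$, $Z_D$ is a product of Dirichlet $L$-functions. We then use the bound $N(\theta,T,\chi)\ll_\chi T^{3(1-\theta)/(2-\theta)}\log^9T$ for $1/2\le\theta\le4/5$ [Mo, Theorem 12.1].

**Proposition 2.1.** *Let $1/4\le\theta<1$. Let $\tilde w$ be $(s-\alpha)w(s)$, or $w$ itself if $\theta>\alpha$. Then*
$$-\frac1{2\pi i}\int_{(2)}\ell(s)\tilde w(s)e^{su}ds=\sum_{\beta>\theta}c_\rho\int_{\theta+i\gamma}^{\rho}\tilde w(s)e^{su}ds+\int_{(\theta)}g(s)\tilde w(s)e^{su}ds,$$
*where $g$ is independent of $u$ and $\int_T^{T+1}|g(\theta+iy)|\,dy\ll\log(|T|+2)$.*

*Proof.* Write $-\ell(s)=\int_0^2\ell'(s+v)\,dv-\ell(s+2)$, and define $2\pi i\,g(s)$ on $\Re s=\theta$ by the right side. The bound for $g$ follows from (2.3), because $1/|s-\rho|$ is locally integrable in the plane. For almost every $v$, move the line of integration to $\Re s=\theta$. The residues are $c_\rho\tilde w(\rho-v)e^{(\rho-v)u}$ with $v<\beta-\theta$. Now integrate over $v$. ∎

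If $\theta>1/2$, the higher prime powers and the ramified primes contribute to $\ell$ a bounded holomorphic function on $\Re s\ge\theta$. Absorbing it into $g$, we obtain by Mellin inversion
$$S(u)=\sum_{\beta>\theta}c_\rho J_\rho(u)+E(u),\tag{2.6}$$
where
$$J_\rho(z)=\int_{\theta+i\gamma}^\rho w(s)e^{sz}ds,\qquad E(z)=\int_{(\theta)}g(s)w(s)e^{sz}ds.$$
Everything here is holomorphic in $|\Im z|<\pi/2$ if $a=1$, and entire if $a=2$. The function $E$ is real on $\mathbb R$.

### 2.2 Three lemmas

In the first two lemmas $u$ is real, and $A$ is holomorphic near the disc $|z-u|\le5r$.

**Lemma 2.1.** *Suppose that $|A|\le e^H$ on the disc and $|A(z_0)|\ge e^{-H}$ for some $|z_0-u|\le2r$. Then the mean of $\big|\log|A|\big|$ on any segment of length $r$ in $|z-u|\le2r$ is $O(H)$.*

*Proof.* By the Poisson–Jensen formula, $H-\log|A|$ is a nonnegative harmonic function plus a sum of Green functions of the disc. The mean of each summand on the segment is at most an absolute constant times its value at $z_0$. Indeed, for a Green function with pole in $|z-u|\le3r$, the mean is $O(1)$ and the value is $\gg1$. For the other summands use Harnack's inequality. ∎

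**Lemma 2.2.** *Suppose that $|A|\le M$ on the disc, $|z_0-u|\le r$, $A(z_0)\ne0$ and $\nu>0$. Then for every interval $I\subset[u-r,u+r]$,*
$$\Big|\int_I\operatorname{sgn}\Re\big(e^{i\nu v}A(v)\big)dv\Big|\le\frac\pi\nu\Big(2+\log_2\frac M{|A(z_0)|}\Big),$$
*where $\log_2$ is the logarithm to base $2$.*

*Proof.* Suppose that $A$ has $j$ distinct zeros in $I$. On each of the at most $j+1$ remaining intervals choose a smooth argument $\phi$ of $A$. There
$$\Big|\int\operatorname{sgn}\cos(\nu v+\phi)\,(\nu+\phi')\,dv\Big|\le\pi.$$
So the left side of the lemma is at most $\nu^{-1}(\pi+\pi j+\int_I|\phi'|)$.

Let $n(\vartheta)$ count the distinct zeros in $I$ of
$$A_\vartheta(z)=e^{i\vartheta}A(z)+e^{-i\vartheta}\overline{A(\bar z)}.$$
Counting the solutions of $\phi\equiv\pi/2-\vartheta\pmod\pi$ gives $\int_0^\pi n(\vartheta)\,d\vartheta=\pi j+\int_I|\phi'|$. Jensen's formula on the discs of radii $2r$ and $4r$ about $z_0$ gives $n(\vartheta)\le\log_2(2M/|A_\vartheta(z_0)|)$. Finally, the mean of $\log|A_\vartheta(z_0)|$ over $\vartheta$ is at least $\log|A(z_0)|$. ∎

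The third lemma rests on two known theorems.

- **Turán's second main theorem** [Tu]. If $1=|z_1|\ge\dots\ge|z_n|$ and $m\ge0$ is an integer, then
$$\max_{m<l\le m+n}\Big|\sum_jc_jz_j^l\Big|\ge\Big(\frac n{8e(m+n)}\Big)^n\min_j|c_1+\dots+c_j|.$$
- **Nazarov's inequality** [Na]. If $P(v)=\sum_{j=1}^nc_je^{\lambda_jv}$ and $Y$ is a subset of positive measure of an interval $I$, then, with an absolute constant $C$,
$$\sup_I|P|\le e^{|I|\max|\Re\lambda_j|}\big(C|I|/|Y|\big)^{n-1}\sup_Y|P|.$$

**Lemma 2.3.** *Let $P$ be as above, with $\Re c_j\ge c_0$, $\sum|c_j|\le M$ and $\max\Re\lambda_j\ge0$. Let $U>0$ and $0<\varepsilon\le1/2$. Then, with an absolute constant $C_1\ge1$,*
$$|P(v)|\ge\frac{c_0^2}{5M}\Big(\frac\varepsilon{C_1}\Big)^{2n}$$
*on $I=[U,3U/2]$ outside a set of measure at most $\varepsilon U$.*

*Proof.* Dividing by $e^{v\max\Re\lambda_j}\ge1$, we may assume $\max\Re\lambda_j=0$. Put $\xi=(c_0/M)(\varepsilon/C_1)^n$, and define $H$ by $e^{-H/2}=\xi/2$. Let $P_1$ consist of the $n_1$ terms with $\Re\lambda_j\ge-H/U$. Then $|P-P_1|\le Me^{-H}=M\xi^2/4$ on $I$.

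Turán's theorem with $z_j=e^{\lambda_jU/2n_1}$ and $m=2n_1$ gives $\sup_I|P_1|\ge c_0(24e)^{-n}$. If $|Y|>\varepsilon U$ and $C_1$ is large, Nazarov's inequality gives
$$\sup_Y|P_1|\ge c_0e^{-H/2}(\varepsilon/C_1)^n=M\xi^2/2.$$
Thus $\sup_Y|P|\ge M\xi^2/4$ for every such $Y$. ∎

### 2.3 When the supremum is not attained

**Proposition 2.2.** *If $\Theta$ is not attained, then $\int_0^U\operatorname{sgn}S(u)\,du=o(U)$, and $u^{-1}\log|S(u)|\to\Theta$ in density.*

*Proof.* Necessarily $\Theta>1/2$. Fix $\theta\in(1/2,\Theta)$ so close to $\Theta$ that $\beta>\theta$ implies $|\gamma|\ge2$. Let $\mathcal Z$ be the set of zeros with $\beta>\theta$ and $\gamma>0$. By (2.6), $S=2\Re\Phi$ on $\mathbb R$, where
$$\Phi=\Phi_0+E/2,\qquad\Phi_0=\sum_{\rho\in\mathcal Z}c_\rho J_\rho.$$

**Step 1: the maximal term.** For $u>0$ put
$$\mu(u)=\max_{\rho\in\mathcal Z}(\beta u-\kappa\gamma^a).$$
Let $\rho^*=\beta^*+i\nu$ be the maximizer of largest ordinate, and put $V=\nu^a$. These depend on $u$. Since $\mu(u)/u\to\Theta$ and $\Theta$ is not attained,
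$$\beta^*\to\Theta,\qquad V=o(u),\qquad\nu\to\infty.\tag{2.7}$$
Comparing the maximizers at $u<u'$ gives $(\nu(u')^a-\nu(u)^a)(1/u-1/u')\ge0$. So $\nu$ is nondecreasing, and the sets
$$I_k=\{u:\ k^{10/b}\le\nu(u)<(k+1)^{10/b}\}$$
are bounded intervals, possibly empty.

Call $u\in I_k$ *regular* if $[u(1-k^{-2}),u(1+k^{-2})]\subset I_k$. For large $k$, the integral of $du/u$ over the rest of $I_k$ is $O(k^{-2})$. This is summable, so the regular points have density $1$.

Let $u\in I_k$ be regular and large, so that $k$ is large. Then $\nu\ge k^{20}$, $\nu^{-b}\le k^{-10}$ and $\log\nu\ll\log k$. Put
$$r=\nu^{a-1}k^{-4},\qquad B=\nu k^{-1/2},\qquad h(\rho)=\mu(u)-(\beta u-\kappa\gamma^a)\ge0.$$
Call $\rho\in\mathcal Z$ *near* if $|\gamma-\nu|<B$, and *far* otherwise. We claim that
$$h(\rho)\ge kr|\gamma-\nu|\qquad\text{for far }\rho.\tag{2.8}$$
Let $\eta=\pm k^{-2}/2$ have the sign of $\gamma-\nu$. Let $\beta'+i\gamma'$ be the maximizer at $u/(1-\eta)\in I_k$. Then
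$$\beta u-\kappa(1-\eta)\gamma^a\le\beta'u-\kappa(1-\eta)\gamma'^a\le\mu(u)+\kappa\eta\gamma'^a,$$
so $h(\rho)\ge\kappa\eta(\gamma^a-\gamma'^a)$. Since $\gamma'=\nu+O(\nu/k)=\nu+o(B)$, this is $\gg k^{-2}\nu^{a-1}|\gamma-\nu|$. This proves (2.8).

**Step 2: an upper bound for the amplitude.** With $u$ fixed, put
$$A(z)=ue^{\kappa V-\rho^*z}\Phi(z),\qquad A_0(z)=ue^{\kappa V-\rho^*z}\Phi_0(z).$$
Let $|z-u|\le5r$. Then $\Re z\ge u/2$ and $|\Im z|\le\nu^{a-1}$. By (2.4), $|E(z)|\le e^{\theta u+O(V)}$. Hence (2.7) gives
$$|A(z)-A_0(z)|\le e^{-(\Theta-\theta+o(1))u}\le e^{-V}.\tag{2.9}$$
Also $|J_\rho(z)|\le\gamma^{O(1)}e^{-\kappa\gamma^a}|e^{\rho z}|/\Re z$. So $\rho$ contributes to $A_0(z)$ at most
$$\gamma^{O(1)}\exp\big(-h(\rho)+5r|\rho-\rho^*|\big).$$
The near zeros contribute at most $\nu^{O(1)}e^{6rB}$ in total. By (2.3) and (2.8), the far zeros contribute at most
$$\sum_{\rho\ \mathrm{far}}\gamma^{O(1)}e^{-kr|\gamma-\nu|/2}\le\nu^{O(1)}e^{-krB/4}\le\exp(-Vk^{-4}).\tag{2.10}$$
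Therefore
$$|A(z)|\le e^H\quad(|z-u|\le5r),\qquad H:=7rB=7Vk^{-9/2}.\tag{2.11}$$

**Step 3: the zeros closest to $\rho^*$ rarely cancel.** Let $\mathcal N=\{\rho\in\mathcal Z:\gamma\le2\nu\}$ and $n=|\mathcal N|$. By (2.2) and (2.5), $n\ll Vk^{-10}$. So
$$\nu^{O(n)}=\exp(O(Vk^{-9})).$$
One of the $n$ annuli $m/n<|s-\rho^*|\le(m+1)/n$, with $0\le m<n$, contains no point of $\mathcal N$. Take the first such $m$, and let $\mathcal C$ be the circle $|s-\rho^*|=(m+\frac12)/n$. Put
$$P_{\rho^*}(v)=\sum_{\rho\in\mathcal N\text{ inside }\mathcal C}c_\rho e^{(\rho-\rho^*)v}.$$
This function depends only on $\rho^*$. By Lemma 2.3 with $\varepsilon=\nu^{-3}$, there is a constant $C_2$ such that $|P_{\rho^*}|\ge\nu^{-C_2n}$ on $[U,3U/2]$ outside a set of measure at most $\nu^{-3}U$.

Call a regular point $u$ *good* if $|P_{\rho^*}(u)|\ge\nu^{-C_2n}$ for its own $\rho^*$. The regular points of $[U,3U/2]$ that are not good have measure at most
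$$U\sum_{\rho\in\mathcal Z,\ \gamma\ge\nu(U)}\gamma^{-3}=o(U).$$
So the good points have density $1$.

**Step 4: a lower bound for the amplitude.** Let $u$ be good. We construct a differential operator that extracts $P_{\rho^*}(u)$ from $A_0$. For a polynomial, let $\|\cdot\|$ be the sum of the absolute values of its coefficients in powers of $s-\rho^*$.

Put $\omega(s)=\prod_{\rho\in\mathcal N}(s-\rho)$ and
$$R(s)=\frac1{2\pi i}\oint_{\mathcal C}\frac{\omega(\zeta)-\omega(s)}{(\zeta-s)\,\omega(\zeta)}\cdot\frac{e^{-\kappa V}}{w(\zeta)}\,d\zeta.$$
This is a polynomial of degree less than $n$. For $\rho\in\mathcal N$, Cauchy's formula shows that $e^{\kappa V}R(\rho)w(\rho)$ is $1$ if $\rho$ is inside $\mathcal C$, and $0$ otherwise.

We have $\|\omega\|\le(3\nu)^n$. On $\mathcal C$ we have $|\omega|\ge(2n)^{-n}$ and $|e^{-\kappa V}/w|\le\nu^{O(1)}e^{O(V/\nu)}$. Hence $\|R\|\le\exp(O(Vk^{-9}))$. A bound of the same form holds for $|R(s)|$ when $|s-\rho^*|\le\nu$.

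Let $\Psi$ be the Taylor polynomial of $w'/w$ at $\rho^*$ of degree $d=\lceil Vk^{-6}\rceil$. Applying (2.4) on $|s-\rho^*|\le\nu/3$ gives $\|\Psi\|\ll\nu$ and
$$|\Psi-w'/w|\ll\nu2^{-d}\qquad(|s-\rho^*|\le\nu/6).$$
Put $Q=R+(R'+R\Psi)/u$. Then $\deg Q\le2d$, $\|Q\|\le\exp(O(Vk^{-9}))$, and
$$uQ(s)w(s)e^{su}=\frac d{ds}\big(R(s)w(s)e^{su}\big)+R(s)\Big(\Psi-\frac{w'}w\Big)(s)\,w(s)e^{su}.\tag{2.12}$$
Consider
$$X:=\Big[Q\Big(\rho^*+\frac d{dz}\Big)A_0\Big](u)=e^{\kappa V-\rho^*u}\sum_{\rho\in\mathcal Z}c_\rho\int_{\theta+i\gamma}^\rho uQ(s)w(s)e^{su}ds.$$
For the near zeros, which all lie in $\mathcal N$, insert (2.12). There are four contributions.

- The upper endpoints give exactly $P_{\rho^*}(u)$.
- The lower endpoints give at most $e^{(\theta-\beta^*)u+O(V)}\le e^{-V}$.
- The last term of (2.12) gives at most $2^{-d}\exp(O(Vk^{-9}))$, since $h(\rho)\ge0$.
- A far zero gives at most $\|Q\|(2y)^{2d}\gamma^{O(1)}e^{-kry}$, where $y=|\gamma-\nu|$. We have $2d\log(2y)\le kry/2$ for $y\ge B$, because $krB=Vk^{-7/2}$. By (2.10) the total is at most $\|Q\|\exp(-Vk^{-4})$.

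Since $u$ is good, the first contribution dominates. Thus $|X|\ge\exp(-O(Vk^{-9}))$.

On the other hand $r\ge1/\nu$, so Cauchy's estimates give $|X|\le\nu^{O(d)}\max_{|z-u|\le r}|A_0(z)|$. Together with (2.9), this yields
$$\max_{|z-u|\le r}|A(z)|\ge\exp(-Vk^{-5})\ge e^{-H}.\tag{2.13}$$

**Step 5: conclusion.** For real $v$,
$$S(v)=u^{-1}e^{\beta^*v-\kappa V}f(v),\qquad f(z)=e^{i\nu z}A(z)+e^{-i\nu z}\overline{A(\bar z)}.$$
By (2.11), (2.13) and Lemma 2.2,
$$\frac1r\Big|\int_u^{u+r}\operatorname{sgn}S(v)\,dv\Big|\ll\frac H{r\nu}=7k^{-1/2}.\tag{2.14}$$
By Lemma 2.1, $|A(z_1)|\ge e^{-O(H)}$ at some point $z_1$ of the segment $[u-ir,u+r-ir]$. Since $H=o(r\nu)$, we get $|f(z_1)|\ge1$, while $|f|\le e^{6r\nu}$ on the disc. Now apply Lemma 2.1 to $f$. Since $r\nu\le V=o(u)$, (2.7) gives
$$\frac1r\int_u^{u+r}\Big|\frac{\log|S(v)|}v-\Theta\Big|\,dv=o(1).\tag{2.15}$$

Choose a closed set of density $1$ consisting of large good points. Let $u_1$ be its first point, and let $u_{j+1}$ be its first point $\ge u_j+r(u_j)$. Since $r$ is bounded below on bounded sets, the non-overlapping intervals $[u_j,u_j+r(u_j)]$ cover this set. Also $r(u)=o(u)$. Summing (2.14) and (2.15) over these intervals proves the proposition. ∎

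### 2.4 When the supremum is attained

**Proposition 2.3.** *Let $F(u)=\sum f_\gamma e^{i\gamma u}$ be real on $\mathbb R$ and not identically zero. Suppose that the frequencies have no finite accumulation point and that $\sum|f_\gamma|e^{5|\gamma|/4}<\infty$.*

*(i) The upper density of $\{|F|\le\varepsilon\}$ tends to $0$ with $\varepsilon$, and $\{F>0\}$ has a density $\delta$.*

*(ii) If $f_0=0$ and $\gamma_0$ is the least positive frequency, then $0<\delta<1$ and*
$$\Big|\delta-\frac12\Big|\le\frac4{\gamma_0}\Big(2+\log_2\sum_{\gamma\ge\gamma_0}\Big|\frac{f_\gamma}{f_{\gamma_0}}\Big|e^{\gamma-\gamma_0}\Big).\tag{2.16}$$

*Proof.* (i) The function $F$ is bounded on $|\Im z|\le1$. Suppose that $\max_{|z-u_j|\le1/5}|F(z)|\to0$ for a real sequence $u_j$. Pass to a subsequence along which every $e^{i\gamma u_j}$ converges. The limit of $F(z+u_j)$ vanishes identically, yet its coefficients have moduli $|f_\gamma|$. This is a contradiction.

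Lemma 2.1 therefore bounds $\int_u^{u+1/5}\big|\log|F|\big|$ uniformly for $u\in\mathbb R$, which gives the first claim. For continuous $\varphi$, the function $\varphi(F)$ is uniformly almost periodic. So it has the same limiting mean over $[0,U]$ as over $[-U,U]$. By the first claim this extends to $\operatorname{sgn}F$, whose mean is $2\delta-1$.

(ii) Here $F$ has mean $0$ and $|F|$ has positive mean, so $0<\delta<1$. Write $F=2\Re(e^{i\gamma_0u}A(u))$ with
$$A(z)=\sum_{\gamma\ge\gamma_0}f_\gamma e^{i(\gamma-\gamma_0)z}.$$
On $\Im z\ge-1$ we have $|A|\le M:=\sum_{\gamma\ge\gamma_0}|f_\gamma|e^{\gamma-\gamma_0}$. By Lemma 2.2,
$$\Big|\frac52\int_{u-1/5}^{u+1/5}\operatorname{sgn}F\Big|\le\frac{5\pi}{2\gamma_0}\Big(2+\log_2\frac M{|A(u)|}\Big).$$
Integrate against the Poisson kernel $y/(\pi(u^2+y^2))$ and let $y\to\infty$. The Poisson mean of the expression inside the absolute value tends to $2\delta-1$. The Poisson mean of $\log|A|$ is at least $\log|A(iy)|$, which tends to $\log|f_{\gamma_0}|$. Since $5\pi/4<4$, we obtain (2.16). ∎

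*Proof of Theorem 2.1.* If $\Theta$ is not attained, Proposition 2.2 gives (2.1) and (b). Suppose now that $\Theta$ is attained.

*The case $\Theta>1/2$.* Take $\theta\in(1/2,\Theta)$ in (2.6). Dominated convergence gives
$$ue^{-\Theta u}S(u)=F(u)+o(1),\qquad F(u)=\sum_{\beta=\Theta}c_\rho w(\rho)e^{i\gamma u}.\tag{2.17}$$
The coefficients are nonzero. By Proposition 2.3(i), the term $o(1)$ affects the sign only on a set of density $0$. So $\delta$ exists and (2.1) holds.

In (c), Proposition 2.3(ii) gives $0<\delta<1$. For the bound we may assume $\gamma_0\ge1$. Then
$$|w(\Theta+i\gamma)/w(\Theta+i\gamma_0)|\ll_We^{-3(\gamma-\gamma_0)/2}\qquad(\gamma\ge\gamma_0).$$
The first sum in (2.3) is $O_{[L:\mathbb Q]}(\log(|d_L|(|T|+2)))$. Now (c) follows from (2.2) and (2.16).

*The case $\Theta=1/2$.* Write $\Delta=\Delta_1+\Delta_2$, where
$$\Delta_1(e^u)=-\frac1{2\pi i}\int_{(2)}\ell(s)w(s)e^{(s-\alpha)u}ds,\qquad\Delta_2(x)=\sum\frac{t(\mathrm{Frob}_{\mathfrak p}^m)}{mN\mathfrak p^{m\alpha}}W\Big(\frac{N\mathfrak p^m}x\Big).$$
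The last sum is over the pairs with $m\ge2$ or $\mathfrak p$ ramified. We evaluate the terms $m=2$ by partial summation and the Chebotarev density theorem with its classical error term.

If $\alpha<1/2$, this gives
$$\Delta_2(e^u)=\big(\tfrac\tau2w(\tfrac12)+o(1)\big)e^{(1/2-\alpha)u}/u.$$
Apply Proposition 2.1 with $\max(\alpha,1/4)<\theta<1/2$. We get (2.17) with a constant added to $F$. Since $Z_D$ has nonreal zeros, $F$ is nonconstant, and Proposition 2.3(i) applies as before.

If $\alpha=1/2$, we get
$$\Delta_2(e^u)=\tfrac\tau2\log u+c'+c''/u+O(u^{-2}).$$
Proposition 2.1 with $\theta=1/4$ gives
$$\frac d{du}\Delta_1(e^u)=\sum_\rho c_\rho\int_{1/4+i\gamma}^\rho(s-\tfrac12)w(s)e^{(s-1/2)u}ds+O(e^{-u/4}).$$
The term $\rho=1/2$ is $c_{1/2}/u+c'''/u^2+O(u^{-3})$. The other terms form the derivative of $e^{-u/2}\sum_{\gamma\ne0}c_\rho J_\rho(u)$. Integrating, we obtain
$$\Delta(e^u)=\Big(\frac\tau2+c_{1/2}\Big)\log u+c+\frac{F(u)+o(1)}u,$$
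where $F$ is a constant plus $\sum_{\gamma\ne0}c_\rho w(\rho)e^{i\gamma u}$. This proves (a). If one of the first two coefficients is nonzero, then $\delta\in\{0,1\}$ and (2.1) is clear. Otherwise Proposition 2.3(i) applies. ∎

## 3. Races in abelian extensions

### 3.1 Splitting primes, progressions and principal ideals

If $G$ is abelian, the zeros of $Z_D$ are those of the $L_K(s,\chi)$ with $\chi$ not identically $1$ on $D$. Moreover
$$\tau=|G/G^2|\Big(1-\frac{|D\cap G^2|}{|D|}\Big),$$
which is positive exactly when $D\not\subset G^2$. Examples 1.1–1.3 follow from Corollary 2.1, applied to a quadratic extension, to $\mathbb Q(\zeta_q)/\mathbb Q$ with $D=\{b\}$, and to the Hilbert class field with $D=G\setminus\{1\}$.

### 3.2 The modulus 4

*Proof of Theorem 1.1.* Take $L/K=\mathbb Q(i)/\mathbb Q$ and $W(y)=e^{-y}$, so that $Z_D(s)=L(s,\chi_4)$. The density exists by Theorem 2.1. Under RH it equals $1$, by [HL] if $\alpha=0$ and by Theorem 2.1(a) if $\alpha=1/2$. If $\Theta$ is not attained, it equals $1/2$.

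Suppose that $\Theta>1/2$ is attained. The alternating series shows that $L(\Theta,\chi_4)>0$, so (2.16) applies to (2.17). Platt [Pl] verified RH up to height $10^8/q$ for primitive characters of modulus $q\le400000$. Hence $\gamma_0\ge2.5\cdot10^7$.

For $T\ge100$, counting zeros with multiplicity,
$$\sum_\rho\Re\frac1{2+iT-\rho}=\Re\frac{L'}L(2+iT,\chi_4)+\frac12\log\frac4\pi+\frac12\Re\frac{\Gamma'}\Gamma\Big(\frac{3+iT}2\Big)\le\log T.$$
Each zero with $|\gamma-T|\le1$ contributes at least $2/5$. So there are at most $\frac52\log T$ of them. For $0<y\le1$ we also have
$$-\frac d{dT}\log|\Gamma(y+iT)|=\sum_{j\ge0}\frac T{(j+y)^2+T^2}\ge\frac\pi2-\arctan\frac yT>\frac32.$$
Thus the sum in (2.16) is at most
$$\frac52\sum_{j\ge0}e^{-j/2}\log(\gamma_0+j)\le7\log\gamma_0.$$
Therefore
$$\Big|\delta-\frac12\Big|\le\frac4{\gamma_0}\big(2+\log_2(7\log\gamma_0)\big)<2\cdot10^{-6}.\qquad∎$$

## 4. Perspectives

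### 4.1 Euler products of elliptic curves

Let $N_p$ be the number of points modulo $p$ on an elliptic curve over $\mathbb Q$. Goldfeld [Go] proved that $\prod_{p\le x}N_p/p\sim C(\log x)^g$ implies RH for its $L$-function. After smoothing, a crude bound on a set of positive upper density is enough.

**Theorem 4.1.** *Let $W$ be a Gaussian cutoff. Suppose that for some $g>0$,*
$$(\log x)^{-g}\le\prod_{p\ \mathrm{good}}(N_p/p)^{W(p/x)}\le(\log x)^g$$
*on a set of positive upper logarithmic density. Then the $L$-function of the curve satisfies RH.*

*Proof.* Let $\ell$ be the logarithm of the $L$-function, normalized to have centre $1/2$. Let $c_\rho$ be the multiplicities of its zeros. By modularity, (2.2) and (2.3) hold, and hence so does (2.5) with $a=2$. By Hasse's bound, (2.6) holds with $\alpha=1/2$ and
$$\Delta(x)=\sum_{p\ \mathrm{good}}\frac{N_p-p-1}p\,W(p/x).$$
No other arithmetic input was used to prove (2.1) for $\Theta>1/2$. The logarithm of the product is $\Delta(x)+O(\log\log x)$, so $\Theta>1/2$ would contradict the hypothesis. ∎

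### 4.2 What remains open

Our results concern smooth cutoffs, and they do not decide whether RH implies DRH. By [FKL], part (b) of Theorem 2.1 cannot be extended to the sharp cutoff without new information on the zeros.

We also need one contestant to be the set of splitting primes. Between two nontrivial classes the positivity (2.2) can fail, and nearby zeros of different $L$-functions could cancel in Step 3. We do not know whether those races have densities unconditionally.
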